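\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ccH}{\mathcal{H}}
\newcommand{\ccO}{\mathcal{O}}
\newcommand{\gotg}{\mathfrak{g}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\LinSyst}{\langle D\rangle}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\id}{id}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{notation}[equation]{Notation}

\title{Broken lines and duality on contact Fano manifolds}
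\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a contact Fano manifold with Picard group $\ZZ$, other than a projective space.
Buczy\'nski proved that the points joined to a given point of $X$ by two intersecting
contact lines form a divisor, and that these divisors define a bilinear form generalising
the Killing form. We give a short proof of his theorem.
The contact pairing of the two lines at their common point is a section of a line bundle,
and this bundle is negative whenever the common point moves while the ends stay fixed.
This observation makes it unnecessary to know that the variety of minimal rational tangents
is smooth, or to study its secants.
\end{abstract}

{\footnotesize
\noindent\textbf{keywords:} complex contact manifold, Fano variety, chains of rational curves,
adjoint variety, Killing form;

\noindent\textbf{AMS Mathematical Subject Classification 2020:}
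Primary: 14J45; Secondary: 14M17, 53D10.\par}

\section{Introduction}

This article concerns the geometry of lines on a contact Fano manifold $X$.
Write $F\subset TX$ for the contact distribution and $\theta\colon TX\to L=TX/F$ for the contact form.
The model is the \emph{adjoint variety} of a simple complex Lie group $G$ with Lie algebra $\gotg$,
that is, the closed $G$-orbit in $\PP(\gotg^*)$.

A \emph{contact line} is a rational curve on which $L$ has degree $1$.
For $x\in X$ let $D_x$ be the set of those $z\in X$ for which there are a point $y$,
a contact line through $x$ and $y$, and a contact line through $y$ and $z$.
We call such a configuration a \emph{broken line} with \emph{ends} $x$, $z$ and \emph{node} $y$.
The loci $D_x$ were introduced by Wi\'sniewski \cite{Wi}.
Buczy\'nski showed that they encode the Killing form.

\begin{thm}[{\cite[Thm~1.3]{Bu}}]\label{thm-main}
Suppose that the contact Fano manifold $X$ has $\Pic X\simeq\ZZ$ and is not a projective space.
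Then for every $x\in X$ the locus $D_x$ has pure codimension $1$.
The resulting divisors are linearly equivalent.
Denote by $\LinSyst\subset H^0(\ccO(D_x))$ the span of their equations,
by $\phi\colon X\dashrightarrow\PP\LinSyst^*$ the map given by this linear system,
and by $\psi\colon X\to\PP\LinSyst$ the map $x\mapsto D_x$. Then:
\begin{enumerate}
\item $\phi$ and $\psi$ are morphisms.
\item Up to a scalar, there is exactly one non-degenerate bilinear form $B$ on $\LinSyst$
      whose associated isomorphism $\PP\LinSyst^*\simeq\PP\LinSyst$ takes $\phi(x)$ to $\psi(x)$ for all $x$.
\item $B$ is symmetric or skew-symmetric.
\item For the adjoint variety $X\subset\PP(\gotg^*)$ one has $\LinSyst=\gotg$, and $B$ is the Killing form.
\end{enumerate}
\end{thm}

We keep the conventions of \cite[\S3]{Bu}.
The lines may be taken from any fixed non-empty union of components of the space of contact lines.
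The multiplicities in the divisor $D_x$ are those of the fibre over $x$ of the reduced scheme
\[
  D=\{(x,z)\in X\times X\mid z\in D_x\}.
\]

The difficult part of the theorem is the codimension of $D_x$.
The proof in \cite{Bu} goes through the variety $\mathcal{C}_x\subset\PP(F_x)$
of tangent directions to lines through a general point.
It uses the theorems of Kebekus \cite{Ke1,Ke2} that these lines are smooth,
that no two of them are tangent or meet again, and that $\mathcal{C}_x$ is smooth and spans $\PP(F_x)$.
The tangent cone of $D_x$ is then estimated as in \cite{HK},
using the result of Landsberg and Manivel \cite{LM} on secants of Legendrian varieties.
Linear components of $\mathcal{C}_x$ require in addition a description of the normalisation
of the union of lines through $x$, which is developed in \cite[\S2.1]{Bu}.

Recently OpenAI \cite{OA} proved that every contact Fano manifold is an adjoint variety;
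see also Hu, Liu and Wan \cite{HLW1,HLW2} and Fu \cite{Fu}.
This reduces Theorem~\ref{thm-main} to the homogeneous case, but it does not shorten the proof.
Each of \cite{OA,HLW2,Fu} starts from the smoothness of $\mathcal{C}_x$, quoted from \cite[Thm~3.1]{Bu},
and from a statement on its secants and joins.
(A further approach to the classification is proposed by Ye \cite{Ye}; we make no comparison with it.)

We work instead on the projective space of parameters of all broken lines.
Evaluating $\ud\theta$ on the two tangent directions at the node gives a regular section $\beta$
of the line bundle with fibres
\[
  L_x\otimes L_y^*\otimes L_z .
\]
Since $L$ is ample, $\beta$ vanishes on every complete curve along which $x$ and $z$ are fixed and $y$ moves.
So a component on which $\beta\not\equiv0$ sweeps out a divisor in $X\times X$.
A component on which $\beta\equiv 0$ produces only pairs of points that lie on a single line,
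and these cannot form a component of $D$ when $\Pic X\simeq\ZZ$.
Once $D$ is known to be a divisor, its equation is a symmetric or skew-symmetric tensor,
and $B$ is the inverse of this tensor.
None of the results listed in the previous two paragraphs is used.
We need only the existence of lines and the general facts on rational curves stated in \S\ref{sec-families},
together with the Borel--Weil theorem for part (iv).

The closest earlier argument we know is \cite[Lemma~3.4]{OA}.
It shows that two components of a smooth Legendrian variety on which the symplectic pairing
is not identically zero have join of the expected dimension.
It also uses a complete curve in a fibre, but it takes place in one tangent space
and rests on a Taylor expansion for which smoothness is needed.
The two-point tensor on conics in \cite{OA,HLW1} is an analogue in degree two of the map \eqref{equ-nu} below.
Our treatment of the case $\beta\equiv0$ is close in spirit to the proof of \cite[Thm~4.4]{Ke1}.

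Section~\ref{sec-prelim} fixes the notation and recalls how lines deform.
Section~\ref{sec-loci} shows that $D$ and all the $D_x$ are divisors.
Section~\ref{sec-duality} constructs $B$ and completes the proof of Theorem~\ref{thm-main}.

\section{Preliminaries}\label{sec-prelim}

We work over $\CC$, and $\PP V$ is the space of one-dimensional subspaces of $V$.
An \emph{arc} is a holomorphic map from a small disc centred at $0$.

The contact condition on a manifold $X$ of dimension $2n+1$ says that $\ud\theta$,
computed in any local trivialisation of $L$, restricts to a non-degenerate pairing $\bigwedge^2F\to L$.
This pairing does not depend on the trivialisation.
One has $K_X^*\simeq L^{\otimes(n+1)}$, so $X$ is Fano exactly when $L$ is ample.

\begin{notation}
From now on $X$ is as in Theorem~\ref{thm-main} and $\dim X=2n+1$, so $n\ge1$.
Contact lines exist on such an $X$ \cite[\S2.3]{Ke1}, and therefore $L$ generates $\Pic X$.
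We fix a non-empty union $\ccH$ of components of the normalised space of rational curves on $X$
\cite[II.2.11]{Ko} which parametrise contact lines.
A \emph{line} means a member of $\ccH$. Lines are allowed to be singular.
\end{notation}

\subsection{Families of lines}\label{sec-families}

Lines have degree $1$ with respect to an ample bundle, so they cannot degenerate
to reducible or multiple cycles. The general theory of rational curves gives the following.
\begin{itemize}
\item[(R1)] $\ccH$ is projective and normal. Its irreducible components $\ccH_i$ are thus disjoint.
  Each has dimension at least $-K_X\cdot l+\dim X-3=3n-1$, where $l$ is a line.
  There are a $\PP^1$-bundle $\rho\colon U\to\ccH$ and a morphism $e\colon U\to X$
  which restricts on each fibre to the normalisation of the corresponding line
  \cite[II.1.2, II.2.12--II.2.15]{Ko}.
\item[(R2)] Only finitely many lines pass through two given distinct points.
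  This is Mori's bend and break \cite[\S II.5]{Ko}.
\item[(R3)] There is a dense open $X^\circ\subset X$ such that every line $f\colon\PP^1\to X$
  meeting $X^\circ$ is \emph{free}, that is, $f^*TX$ is globally generated \cite[II.3.10, II.3.11]{Ko}.
  At a free $f$ both $\Hom(\PP^1,X)$ and its subscheme of maps sending $0$ to $f(0)$ are smooth.
  The tangent space of the latter consists of the sections of $f^*TX$ vanishing at $0$ \cite[II.1.7]{Ko}.
\end{itemize}

\subsection{Deformations tangent to the contact distribution}

Every line $f\colon\PP^1\to X$ is tangent to $F$, because $\theta\circ\ud f$ is a map $\ccO(2)\to\ccO(1)$.
The next lemma is due to Kebekus \cite[Prop.~3.1]{Ke1}. We include the proof.

\begin{lemma}\label{lem-double-zero}
Let $f_\eps\colon\PP^1\to X$ be an arc of parametrised lines with $f_0=f$,
and let $a=\partial_\eps f_\eps|_{\eps=0}\in H^0(f^*TX)$.
Suppose that $a(p)\in F$ and $\ud\theta(f'(p),a(p))=0$ at some point $p\in\PP^1$.
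Then all the values of $a$ lie in $F$.
\end{lemma}

\begin{proof}
Trivialise $L$ near $f(p)$, and let $t$ be a coordinate near $p$.
Each $f_\eps$ is tangent to $F$, so the pullback of $\theta$ by $(\eps,t)\mapsto f_\eps(t)$
has the form $u\,\ud\eps$. The pullback of $\ud\theta$ is then $\partial_tu\;\ud t\wedge\ud\eps$.
The hypotheses say that $u$ and $\partial_tu$ vanish at $(0,p)$.
Hence the section $\theta(a)$ of $f^*L\simeq\ccO(1)$ has a double zero, and so it is zero.
\end{proof}

\begin{lemma}\label{lem-isotropic}
Let $h\colon N\to X$ be a morphism from a variety.
If $h^*\theta=0$ on a dense open subset of the smooth locus of $N$, then $\dim h(N)\le n$.
\end{lemma}

\begin{proof}
On that subset $h^*\ud\theta=0$ as well, so the image of $\ud h$ is an isotropic subspace of a fibre of $F$.
\end{proof}

\section{Loci of lines and broken lines}\label{sec-loci}

\subsection{Lines with two marked points}

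Let $M=U\times_{\ccH}U$. A point of $M$ is a line with two marked points $p_0$, $p_\infty$
on its normalisation, which may coincide.
Let $e_0,e_\infty\colon M\to X$ be the evaluations at these points.
Let $M_i$ be the irreducible component of $M$ over $\ccH_i$, and put
\[
  R_i=(e_\infty,e_0)(M_i)\subset X\times X .
\]
Thus $R_i$ is the closed, irreducible, symmetric relation of lying on a common line from $\ccH_i$.

If $p_0\ne p_\infty$, we choose a coordinate $t$ with $p_0=0$ and $p_\infty=\infty$,
and represent the point of $M$ by a map $f\colon\PP^1\to X$.
An arc in $M$ through this point is then represented by an arc of maps $f_\eps$.
Conversely, if $f$ is free, then every arc of maps through $f$ gives an arc in $M$ through this point,
because $\Hom(\PP^1,X)$ agrees with its normalisation near $f$ by (R3).

The following dimension count is known, see \cite[Prop.~2.9]{KPSW} and \cite[Prop.~4.1]{Ke1}.

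\begin{prop}\label{prop-lines}
Both $M_i$ and $R_i$ have dimension $3n+1$.
The maps $e_0,e_\infty\colon M_i\to X$ and the projections $R_i\to X$ are surjective,
and all their fibres have pure dimension $n$.
\end{prop}

\begin{proof}
By (R1) we have $\dim M_i\ge3n+1$.
Let $N$ be an irreducible component of a non-empty fibre of $e_\infty\colon M_i\to X$, say over $x$.
The point $p_0$ can move along its line without leaving $N$, so $e_0(N)\ne\{x\}$.
Hence $\dim N=\dim e_0(N)$ by (R2).
An arc $f_\eps$ through a general point of $N$ has $a(\infty)=0$,
so $a(0)\in F$ by Lemma~\ref{lem-double-zero}.
Lemma~\ref{lem-isotropic} now gives
\[
  n\le\dim M_i-(2n+1)\le\dim N=\dim e_0(N)\le n .
\]
So equality holds throughout. In particular $e_\infty(M_i)$ has dimension $2n+1$ and equals $X$.
The other claims follow, using the symmetry between the two marked points.
\end{proof}

The next lemma is an instance of the standard connectedness argument for Picard number one,
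compare \cite[\S IV.4]{Ko}.

\begin{lemma}\label{lem-not-transitive}
The relation $R_i$ is not transitive.
\end{lemma}

\begin{proof}
Otherwise it is an equivalence relation whose classes are closed of dimension $n$.
Choose two different classes $A$, $A'$ and a point $x\in A'$.
Embed $X$ in a projective space, and let $S\subset X$ be cut out by $n+1$ general hyperplanes through $x$.
Then $S\cap A=\emptyset$ and $S\cap A'=\{x\}$.

Every component of $R_i\cap(S\times X)$ has dimension at least $(3n+1)-(n+1)=2n$.
The fibre over $x$ of the second projection of this set is the single point $(x,x)$,
so the image of this projection has dimension at least $2n$.
The image is closed and disjoint from $A$. Hence some non-zero effective divisor misses $A$.
This is impossible, because such a divisor is ample and $\dim A>0$.
\end{proof}

\subsection{The space of broken lines}

As in \cite[\S3.1]{Bu}, we parametrise broken lines by a fibre product.
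Consider the projective set
\[
  Z=\{(m,m')\in M\times M\mid e_0(m)=e_0(m')\}
\]
with its reduced structure, and the three maps from $Z$ to $X$ given by
\[
  \pi_1=e_\infty(m),\qquad \pi_2=e_0(m)=e_0(m'),\qquad \pi_3=e_\infty(m').
\]
So $\pi_2$ is the node, $\pi_{13}=(\pi_1,\pi_3)$ is the pair of ends, and $D=\pi_{13}(Z)$.

\begin{lemma}\label{lem-components}
Let $W$ be an irreducible component of $Z$, and let $i$ be the index with $W\subset M_i\times M$.
Then $\dim W=4n+1$ and $R_i\subset\pi_{13}(W)$.
Moreover, the points of $W$ which lie on no other component of $Z$ and satisfy
\[
  \pi_1\ne\pi_2,\qquad \pi_3\ne\pi_2,\qquad \pi_2\in X^\circ
\]
form a dense open subset $W^\circ\subset W$.
\end{lemma}

\begin{proof}
Locally $Z$ is cut out of $M\times M$ by $2n+1$ equations, so $\dim W\ge4n+1$.
The fibres of the first projection $W\to M_i$ have dimension at most $n$ by Proposition~\ref{prop-lines}.
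Hence $\dim W=4n+1$ and this projection is surjective.
It follows that $\pi_1\ne\pi_2$ and $\pi_2\in X^\circ$ at a general point of $W$.

Forgetting the point $p_\infty$ of $m'$ presents $Z$ as a $\PP^1$-bundle, so $W$ is a union of its fibres.
Thus $\pi_3\ne\pi_2$ at a general point.
Moving this marked point to $p_0$ shows that $\pi_{13}(W)$ contains $(\pi_1,\pi_2)(W)=R_i$.
\end{proof}

\subsection{The pairing at the node}

Since $e^*L$ has degree $1$ on the fibres of $\rho$, we have $U=\PP(V)$ for the rank two bundle
$V=(\rho_*e^*L)^*$, and $e^*L^*$ is the tautological subbundle.
Denote the pullback of $V$ to $M$ by the same letter.
The two marked points give two line subbundles
\[
  \Lambda_0=e_0^*L^*\subset V,\qquad \Lambda_\infty=e_\infty^*L^*\subset V .
\]
The tangent space at $p_0$ to the normalised line is $\Hom(\Lambda_0,V/\Lambda_0)$,
and $\ud e$ maps it into $F$. We obtain a map of vector bundles, regular on all of $M$:
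\begin{equation}\label{equ-nu}
  \nu\colon\; e_0^*L\otimes e_\infty^*L^*=\Hom(\Lambda_0,\Lambda_\infty)
  \longrightarrow\Hom(\Lambda_0,V/\Lambda_0)\xrightarrow{\ \ud e\ }e_0^*F .
\end{equation}
The first arrow is zero where $p_0=p_\infty$.
Elsewhere it is an isomorphism, and the image of $\nu$ at $f$ is $\CC\cdot f'(0)$.

On $Z$ we apply $\nu$ to both lines and pair the results by $\ud\theta$. This gives a map
\[
  (\pi_2^*L\otimes\pi_1^*L^*)\otimes(\pi_2^*L\otimes\pi_3^*L^*)\longrightarrow\pi_2^*L,
\]
or equivalently a section
\[
  \beta\in H^0\bigl(Z,\ \pi_1^*L\otimes\pi_2^*L^*\otimes\pi_3^*L\bigr).
\]
If the marked points are distinct on both lines of a broken line $(f,g)$, then
\begin{equation}\label{equ-beta}
  \beta(f,g)=0\iff\ud\theta\bigl(f'(0),g'(0)\bigr)=0 .
\end{equation}

\begin{rem}
One can read $\beta$ as a map $L_x^*\otimes L_z^*\to L_y^*$.
On an adjoint variety these fibres are lines in $\gotg^*\simeq\gotg$,
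and the Lie bracket is a map of exactly this kind; compare \cite[Thm~1.5]{Bu}.
This explains the construction, but is not needed below.
\end{rem}

In the next two propositions $W$, $W^\circ$ and $i$ are as in Lemma~\ref{lem-components}.

\begin{prop}\label{prop-nonzero}
If $\beta|_W\not\equiv0$, then $\dim\pi_{13}(W)=4n+1$.
\end{prop}

\begin{proof}
Choose $w\in W^\circ$ with $\beta(w)\ne0$. It suffices to show that $w$ is isolated in its fibre of $\pi_{13}$.
If not, then $w$ lies on an irreducible projective curve $\Gamma\subset Z$ on which $\pi_1$ and $\pi_3$ are constant.
Then $\beta|_\Gamma$ is a non-zero section of $\pi_2^*L^*|_\Gamma$.
As $L$ is ample, $\pi_2$ is constant on $\Gamma$ too.
But the node of $w$ differs from both ends, so by (R2) only finitely many points of $Z$
have the same node and ends as $w$. This is a contradiction.
\end{proof}

In the opposite case we multiply a deformation by the coordinate $t$.
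This device is familiar from the computation of tangent spaces to varieties of minimal rational tangents,
see \cite[\S1]{Hw}.

\begin{prop}\label{prop-zero}
If $\beta|_W\equiv0$, then $\pi_{13}(W)=R_i$.
\end{prop}

\begin{proof}
Let $(f_\eps,g_\eps)$ be an arc in a fibre of $\pi_1\colon W^\circ\to X$, starting at $(f,g)$ with node $y$.
Let $a\in H^0(f^*TX)$ and $b\in H^0(g^*TX)$ be the derivatives at $\eps=0$. They satisfy
\[
  a(\infty)=0,\qquad a(0)=b(0).
\]
We claim that $b(\infty)\in F$.

Since $a(\infty)=0$, the product $t\cdot a(t)$ is a regular section of $f^*TX$, and it vanishes at $0$.
The line $f$ is free, so by (R3) there is an arc of lines $h_\delta$ with
\[
  h_0=f,\qquad h_\delta(0)=y,\qquad \partial_\delta h_\delta|_{\delta=0}=t\cdot a(t).
\]
The broken lines $(h_\delta,g)$ lie in $W$ for small $\delta$,
because $W$ is the only component of $Z$ through $(f,g)$.
By \eqref{equ-beta}, the vectors $h_\delta'(0)$ all lie in the fixed subspace
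$g'(0)^{\perp}\subset F_y$, the orthogonal being taken with respect to $\ud\theta$.
So does their derivative at $\delta=0$, which is
\[
  \partial_t\bigl(t\cdot a(t)\bigr)\big|_{t=0}=a(0)=b(0).
\]
Lemma~\ref{lem-double-zero}, applied to $g_\eps$ at $p=0$, proves the claim.

The claim says that $\pi_3^*\theta$ vanishes along every fibre of $\pi_1\colon W^\circ\to X$.
By Lemma~\ref{lem-isotropic}, the image of such a fibre under $\pi_3$ has dimension at most $n$.
Hence $\dim\pi_{13}(W)\le3n+1=\dim R_i$.
As $\pi_{13}(W)$ is irreducible and contains $R_i$, the two are equal.
\end{proof}

\subsection{The divisors of broken lines}

\begin{thm}\label{thm-divisor}
The set $D\subset X\times X$ has pure codimension $1$, and so does $D_x\subset X$ for every $x\in X$.
\end{thm}

\begin{proof}
Every irreducible component of $D$ is the image of a component of $Z$.
By Propositions~\ref{prop-nonzero} and~\ref{prop-zero}, it is either a divisor or one of the $R_i$.

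Suppose that $R_i$ is a component of $D$.
For each component $W\subset M_i\times M$ of $Z$, the irreducible set $\pi_{13}(W)\subset D$
contains $R_i$ by Lemma~\ref{lem-components}, and therefore equals $R_i$.
The components of $M$ are disjoint, so these $W$ cover $Z\cap(M_i\times M)$.
Thus the ends of every broken line whose first line is in $\ccH_i$ are related by $R_i$.
In particular $R_i$ is transitive, contrary to Lemma~\ref{lem-not-transitive}.
So $D$ is a divisor.

For any $x$, Proposition~\ref{prop-lines} gives $\dim\pi_1^{-1}(x)\le n+n$, whence $D_x\ne X$.
Since $D$ is locally given by one equation and $x\in D_x$, the set $D_x$ is non-empty of pure codimension $1$.
\end{proof}

\section{Duality}\label{sec-duality}

\subsection{The equation of $D$}

We regard $D$ as a reduced divisor.
By Theorem~\ref{thm-divisor} it restricts to a divisor $D_x$ on each $\{x\}\times X$.
As $\Pic X\simeq\ZZ$, the class $E=\ccO(D_x)$ does not depend on $x$.
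The divisor $D$ is invariant under exchange of the factors,
so the see-saw principle gives $\ccO(D)\simeq E\boxtimes E$.
An equation of $D$ is therefore a tensor
\[
  \sigma\in H^0(X\times X,E\boxtimes E)=H^0(E)\otimes H^0(E).
\]
Its transpose is another equation of $D$, hence equals $c\,\sigma$ for a constant $c$.
Transposing twice gives $c=\pm1$.
So the contraction $\hat\sigma\colon H^0(E)^*\to H^0(E)$, $\lambda\mapsto(\lambda\otimes\id)(\sigma)$, satisfies
\begin{equation}\label{equ-symmetry}
  \lambda(\hat\sigma\mu)=c\,\mu(\hat\sigma\lambda)\qquad\text{for all }\lambda,\mu\in H^0(E)^*.
\end{equation}

\begin{prop}\label{prop-duality}
The map $\hat\sigma$ induces an isomorphism $\LinSyst^*\to\LinSyst$.
The maps $\phi$ and $\psi$ are morphisms, and this isomorphism takes $\phi(x)$ to $\psi(x)$ for all $x\in X$.
\end{prop}

\begin{proof}
Let $\ev_x\in H^0(E)^*$ be the evaluation at $x$, in some trivialisation of $E_x$.
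Then $\hat\sigma(\ev_x)=\sigma(x,\cdot)$ is an equation of $D_x$, and in particular it is non-zero.
The functionals $\ev_x$ span $H^0(E)^*$, so the image of $\hat\sigma$ is $\LinSyst$.
By \eqref{equ-symmetry} the kernel of $\hat\sigma$ is the annihilator of the image.
This gives the isomorphism, and it sends $\ev_x|_{\LinSyst}$ to $\sigma(x,\cdot)$.
Hence $\ev_x|_{\LinSyst}\ne0$ for all $x$.
So $\phi$ is a morphism, and $\psi$ is its composition with the isomorphism.
\end{proof}

\subsection{Adjoint varieties}

The following argument is a variant of the one in \cite[\S3.3]{Bu}.

\begin{prop}\label{prop-adjoint}
Let $X\subset\PP(\gotg^*)$ be the adjoint variety of $G$,
and let $\kappa\in\gotg\otimes\gotg$ be the tensor inverse to the Killing form.
Then $E\simeq L$, $H^0(E)=\gotg$, and $\sigma$ is proportional to $\kappa$.
\end{prop}

\begin{proof}
Here $L=\ccO(1)|_X$ and $E\simeq L^{\otimes k}$ for some $k\ge1$.
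By the Borel--Weil theorem, the sections of an ample homogeneous line bundle on $X$
form an irreducible $G$-module. In particular $H^0(L)=\gotg$.
By Schur's lemma the space of $G$-invariants in $H^0(E)\otimes H^0(E)$ has dimension at most $1$.

One non-zero invariant is $\kappa^k$, the $k$-th power of $\kappa\in H^0(L\boxtimes L)$.
Another is $\sigma$. Indeed, the connected group $G$ preserves each $\ccH_i$ and hence $D$,
and it has no non-trivial characters.
So $\sigma$ is proportional to $\kappa^k$. As $D$ is reduced and non-empty, $k=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The statement on codimension is Theorem~\ref{thm-divisor}, and (i) is part of Proposition~\ref{prop-duality}.
By the same proposition, the formula
\[
  B(\hat\sigma\lambda,s)=\lambda(s),\qquad\lambda\in\LinSyst^*,\ s\in\LinSyst,
\]
defines a non-degenerate form with the property required in (ii).
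Any other such form differs from $B$ by a linear automorphism of $\LinSyst$ which fixes every point of $\psi(X)$.
Being irreducible, $\psi(X)$ lies in the projectivisation of a single eigenspace.
It also spans $\PP\LinSyst$, so the automorphism is a scalar. This proves (ii).
Part (iii) is \eqref{equ-symmetry}.
Finally, for an adjoint variety we may take $\sigma=\kappa$ by Proposition~\ref{prop-adjoint}.
Then $\hat\sigma\colon\gotg^*\to\gotg$ is the isomorphism given by the Killing form, which proves (iv).
\end{proof}

\end{document}
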